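\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the formula for the\\ fermionic massless modular Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
La Piana and Morsella computed the modular Hamiltonian of the unit double cone for the massless Weyl, Dirac and Majorana fields, starting from Hislop's identification of the modular group with a group of conformal transformations. We prove their formula directly from the definition of the modular operator. The proof moves the pole of the Cauchy kernel once around the unit sphere and uses the fact that the kernel returns with the opposite sign. It needs no representation of the conformal group and no previously known modular group. It works in every space dimension $d\ge2$, and it also shows that smooth compactly supported Cauchy data form a core.
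\end{abstract}

\section{Introduction}

\paragraph{Known results.}
Bisognano and Wichmann \cite{BW} showed that the vacuum modular group of a wedge consists of boosts. For a double cone in a massless free theory it consists of conformal transformations. This is due to Hislop and Longo \cite{HL} for the scalar field and to Hislop \cite{Hi} for nonzero helicity. Brunetti, Guido and Longo \cite{BGL} extended it to conformal nets, using a theorem of Borchers. For the corresponding stress-tensor formula in the physics literature, see \cite{CHM,HV}.

The generator was computed on Cauchy data by Longo and Morsella \cite{LM} for the scalar field, and by La Piana and Morsella \cite{LPM} for fermions in $3+1$ dimensions. The main theorem of \cite{LPM} states that, for all smooth compactly supported Cauchy data $f$,
\begin{equation}\label{main}
(\log\Delta) f=-\imath Kf,\qquad
Kf=-\pi\big[(1-r^2)\,\alpha\cdot\nabla-\alpha\cdot x\big]f .
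\end{equation}
Here $r=|x|$ and $\imath$ is the complex structure of the one-particle space. The matrices are $\alpha_j=\sigma_j$ for the Weyl field, and $\alpha_j=\gamma^0\gamma^j$ for the Dirac and Majorana fields.

The proof in \cite{LPM} is the only complete proof of \eqref{main} that I know. It imports from \cite{Hi} a unitary representation of $SU(2,2)$, its action on fields continued to the forward tube, and the theorem that identifies the modular group. It then takes boundary values along a singular conformal flow, transfers the result from test functions to waves, and differentiates. An appendix of support and domination estimates justifies the differentiation. Using \cite{BGL} instead would replace only the identification of the modular group.

\paragraph{What is new.}
The proof below uses none of these steps. It consists of one lemma about an explicit family of functions and three short Hilbert space arguments. Besides the spectral theorem and the definition of $\Delta$, it uses two textbook facts. Our convention is $\hat f(p)=\int e^{-ip\cdot x}f(x)\,dx$.
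\begin{itemize}
\item[(P)] \emph{The Poisson kernel} \cite[Ch.~I, Thm.~1.14]{SW}. For real $\tau\neq0$, the Fourier transform of $(\tau^2+r^2)^{-(d+1)/2}$ on $\R^d$ is $C_d|\tau|^{-1}e^{-|\tau||p|}$, with $C_d>0$.
\item[(N)] \emph{Nelson's theorem} \cite[Thm.~X.39]{RS}. A symmetric operator $A$ with a total set of analytic vectors is essentially self-adjoint. A vector $v\in\bigcap_j\Dom A^j$ is analytic if $\sum_j\|A^jv\|t^j/j!<\infty$ for some $t>0$.
\end{itemize}
The conclusion is also stronger than that of \cite{LPM}: it holds for all $d\ge2$, and it identifies $\log\Delta$ together with its domain. The pointwise formula for the flow, an intermediate step in \cite{LPM}, is not needed. I do not repeat the application to relative entropy given there.

\paragraph{Borrowed ideas.}
Viewing modular flow as a Euclidean rotation around the boundary of the region is familiar in physics \cite{CHM}. Euclidean Dirac solutions are used to study the restricted two-point function in \cite{ACHP}. The Cauchy kernel and its M\"obius covariance, which suggested the family below, are classical in Clifford analysis \cite{Ry}. The reduction to a pair of projections goes back to \cite{Ar,RvD}; see \cite{Wa} for fermions on the circle and \cite{BCM} for a recent use. We prove the form of it that we need in Step~3.

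\section{Setting and statement}

Let $d\ge2$, and let $\alpha_1,\dots,\alpha_d$ be Hermitian $n\times n$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$. On $L=L^2(\R^d,\C^n)$, with scalar product $(f,g)=\int f^\dagger g$, put
\[
X=\alpha\cdot x,\qquad D=-i\alpha\cdot\nabla,\qquad F=\sgn D,\qquad P_\pm=\tfrac12(1\pm F).
\]
Thus $P_\pm$ is the Fourier multiplier $P_\pm(p)=\frac12(1\pm\alpha\cdot p/|p|)$. Let $E$ be multiplication by the indicator function of the open unit ball $B$, and let $E'=1-E$.

The \emph{one-particle space} $\cH$ is $L$ with the same norm, but with $\imath=iF$ as multiplication by the imaginary unit. On the antisymmetric Fock space over $\cH$, with vacuum $\Omega$, let $\psi(f)$ be the sum of the creation and annihilation operators of $f$. Then
\[
\psi(f)^*=\psi(f),\qquad \psi(f)\Omega=f,\qquad \psi(f)\psi(g)+\psi(g)\psi(f)=2\re(f,g).
\]
The field algebra of the unit double cone is
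\[
\cM=\{\psi(h):h\in EL\}''.
\]
Section~\ref{conv} checks that these are the objects of \cite{LPM}. When $\Omega$ is cyclic and separating for $\cM$, the modular operator is $\Delta=S^*S$, where $S$ is the closure of $Q\Omega\mapsto Q^*\Omega$, $Q\in\cM$.

Consider the differential expression
\[
\sA=(1-r^2)D+iX .
\]
For smooth $f,g$, the product rule gives
\begin{equation}\label{green}
(\sA f)^\dagger g-f^\dagger\sA g=i\sum_j\partial_j\big[(1-r^2)f^\dagger\alpha_jg\big].
\end{equation}
So $\sA$ is symmetric on $C_c^\infty(\R^d,\C^n)\subset L$. Let $A$ be its closure.

\begin{theorem}
The operator $A$ is self-adjoint and commutes with $E$ and $F$. The vacuum is cyclic and separating for $\cM$, the subspace $\cH$ reduces $\Delta$, and
\[
\log\Delta|_{\cH}=-\pi FA
\]
as self-adjoint operators. In particular, \eqref{main} holds for every $f\in C_c^\infty(\R^d,\C^n)$, and these vectors form a core for $\log\Delta|_\cH$.
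\end{theorem}

The last sentence follows from the rest, because $K=-i\pi A$ and hence $-\imath K=-\pi FA$. Until Step~3 we work in $L$, with its ordinary complex structure.

\section{A loop of Cauchy kernels}

Fix $y\in B$ and $\xi\in\C^n$. Write $Y=\alpha\cdot y$, $\rho=|y|$, $c=\cos\theta$, $s=\sin\theta$, and define the matrices
\[
a=s-icY,\qquad b=c+isY,\qquad N=a+iXb .
\]
Let a dot denote $\partial_\theta$, and put $m=c^2+s^2\rho^2$ and $\kappa=sc(1-\rho^2)$. Then
\begin{equation}\label{ab}
\dot a=b,\qquad \dot b=-a,\qquad bb^\dagger=m,\qquad ab^\dagger=\kappa-iY,\qquad Nb^\dagger=\kappa+i(mX-Y).
\end{equation}
Since $XY+YX=2x\cdot y$, the matrix $NN^\dagger$ equals the scalar
\begin{equation}\label{q}
q=s^2+c^2\rho^2-2x\cdot y+mr^2=|x-y|^2+s^2(1-\rho^2)(1-r^2).
\end{equation}
Wherever $q>0$, set
\[
k_\theta(x)=q^{-(d+1)/2}\,N\xi .
\]
Replacing $\theta$ by $\theta+\pi$ changes the sign of $N$ and leaves $q$ unchanged, so
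\begin{equation}\label{sign}
k_\pi=-k_0 .
\end{equation}
Let $I_+=(0,\frac\pi2)$ and $I_-=(\frac\pi2,\pi)$.

\begin{lemma}\leavevmode
\begin{itemize}
\item[(a)] $\dot k_\theta=-\sA k_\theta$ wherever $q>0$.
\item[(b)] For $\theta\in I_\pm$, the function $k_\theta$ is smooth, is $O(r^{-d})$, and lies in $P_\pm L$. As $\theta\in I_\pm$, $y$ and $\xi$ vary, these functions form a total set in $P_\pm L$.
\item[(c)] As $L$-valued functions of $\theta$, $k_\theta$ is real analytic on $I_\pm$, $Ek_\theta$ is continuous at $\frac\pi2$, and $E'k_\theta$ is continuous at $0$ and $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $DN=d\,b$ and $\dot N+iXN=(1-r^2)b$. By \eqref{q}, $\dot q=2\kappa(1-r^2)$ and $Dq=-2i(mX-Y)$. Together with the last identity in \eqref{ab}, these give
\[
\dot N+\sA N=(d+1)(1-r^2)\,b,\qquad \dot q+(1-r^2)Dq=2(1-r^2)\,bN^\dagger .
\]
Since $N^\dagger N=q$, the product rule yields
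\[
\dot k_\theta+\sA k_\theta=(d+1)(1-r^2)\,q^{-(d+1)/2}\big(b-q^{-1}bN^\dagger N\big)\xi=0 .
\]

(b) For $\theta\in I_\pm$ we have $m>0$, so $b$ is invertible. Put $\tau=\kappa/m$ and $z=y/m$, and note that $\pm\tau>0$. By \eqref{ab}, $N=(\tau+i\alpha\cdot(x-z))\,b$. Hence $q=m(\tau^2+|x-z|^2)$ and
\[
k_\theta(x)=g_\tau(x-z)\,\eta,\qquad
g_\tau(x)=\frac{\tau+iX}{(\tau^2+r^2)^{(d+1)/2}},\qquad
\eta=m^{-(d+1)/2}\,b\xi .
\]
The function $g_\tau$ is the Cauchy kernel. It is smooth and $O(r^{-d})$, and (P) gives
\[
\hat g_\tau(p)=C_d\,(\tau-\alpha\cdot\nabla_p)\,|\tau|^{-1}e^{-|\tau||p|}=\pm2C_d\,e^{-|\tau||p|}P_\pm(p).
\]
So $k_\theta\in P_\pm L$.

Every triple $(\tau,z,\eta)$ with $\pm\tau>0$ occurs. Indeed, for $y=(\tanh t)\,e$ with $t\in\R$ and $|e|=1$, we get $z=\zeta e$ with
\[
\tau+i\zeta=\frac{s+ic\tanh t}{c-is\tanh t}=\tan(\theta+it),
\]
and the tangent maps the strip $I_\pm+i\R$ onto the half-plane $\pm\re w>0$. If $f\in P_\pm L$ is orthogonal to all these functions, taking $\tau=\pm1$ gives $\int e^{ip\cdot z}e^{-|p|}\hat f(p)\,dp=0$ for all $z$. Hence $f=0$.

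(c) Suppose that at $\theta=\theta_0$ we have $q\ge\varepsilon(1+r^2)$ on a set $U\subset\R^d$, for some $\varepsilon>0$. Use \eqref{q} to define $q$ for complex $\theta$. In a small disc around $\theta_0$ we then have $\re q\ge\frac\varepsilon2(1+r^2)$ on $U$. In that disc, for $x\in U$, $k_\theta(x)$ is holomorphic in $\theta$ and bounded by a constant times the square integrable function $(1+r)^{-d}$. By Cauchy's estimates, its Taylor series converges in $L^2(U)$. This applies in the three required cases:
\begin{align*}
&\theta_0\in I_\pm, && U=\R^d, && q=m(\tau^2+|x-z|^2);\\
&\theta_0=\tfrac\pi2, && U=B, && q=1-2x\cdot y+\rho^2r^2\ge(1-\rho)^2;\\
&\theta_0\in\{0,\pi\}, && U=\R^d\setminus B, && q=|x-y|^2\ge(1-\rho)^2r^2.\qedhere
\end{align*}
\end{proof}

The picture behind the lemma is as follows. As $\theta$ runs from $0$ to $\pi$, the point $(\tau,z)\in\R^{1+d}$ travels once around the sphere $\{0\}\times\partial B$. It starts at $(0,y)$ inside the ball, crosses $\tau=0$ at $z=y/|y|^2$ outside the ball, and returns. Each crossing makes the kernel singular on only one side of the sphere.

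\section{Proof of the theorem}

\subsection*{Step 1. $A$ is self-adjoint and commutes with $F$ and $E$}

Let $\theta\in I_\pm$. Choose a smooth function $\chi$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$, and put $\chi_\ell(x)=\chi(x/\ell)$. By part (a) of the lemma,
\[
A(\chi_\ell k_\theta)=-\chi_\ell\dot k_\theta+(1-r^2)(D\chi_\ell)k_\theta .
\]
The last term is supported in $\ell\le r\le2\ell$ and is $O(\ell^{1-d})$ there. Its norm is $O(\ell^{1-d/2})$, which is bounded, so it tends weakly to $0$ as $\ell\to\infty$. The graph of $A$ is a closed subspace, hence weakly closed. Therefore $k_\theta\in\Dom A$ and $Ak_\theta=-\dot k_\theta$. As $A$ is closed, we may differentiate this repeatedly to get $A^jk_\theta=(-\partial_\theta)^jk_\theta$. By (c), $k_\theta$ is an analytic vector.

Let $A_\pm$ be the restriction of $A$ to the span of all the vectors $\partial_\theta^jk_\theta$, where $j\ge0$, $\theta\in I_\pm$, $y\in B$ and $\xi\in\C^n$. By (b) and (N), $A_\pm$ is essentially self-adjoint in $P_\pm L$. The closed symmetric operator $A$ extends the self-adjoint operator $\overline{A_+}\oplus\overline{A_-}$, so it equals it. Thus $A$ is self-adjoint and commutes with $P_\pm$.

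Now integrate \eqref{green} over $B$. Since $1-r^2$ vanishes on $\partial B$, we get $(Af,Eg)=(f,EAg)$ for $f,g\in C_c^\infty$, and by closure for $f,g\in\Dom A$. Hence $EA\subset A^*E=AE$. So $E$, like $P_\pm$, commutes with all bounded functions of $A$.

\subsection*{Step 2. Going once around the loop}

We claim that
\begin{equation}\label{key}
P_\pm EP_\pm=(1+e^{\mp\pi A})^{-1}P_\pm .
\end{equation}
Let $\Pi$ be the spectral projection of $A$ for $[-M,M]$, so that $A$ is bounded on $\Pi L$. Since $\dot k_\theta=-Ak_\theta$, the vector $e^{\theta A}\Pi k_\theta$ is constant on each of the intervals $I_\pm$. Call its value $u_\pm$. By (b), $u_\pm\in P_\pm L$.

Because $Ek_\theta$ is continuous at $\frac\pi2$,
\[
Eu_-=Eu_+ .
\]
Because $E'k_\theta$ is continuous at $\pi$ and at $0$, the sign change \eqref{sign} gives
\[
E'u_-=e^{\pi A}\Pi E'k_\pi=-e^{\pi A}\Pi E'k_0=-e^{\pi A}E'u_+ .
\]
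Together these say that $u_\mp=Eu_\pm-e^{\pm\pi A}(1-E)u_\pm$. Apply $P_\pm$, which annihilates the left side, and solve:
\[
P_\pm Eu_\pm=(1+e^{\mp\pi A})^{-1}u_\pm .
\]
Multiplying by $e^{-\theta A}$, with $\theta\in I_\pm$, replaces $u_\pm$ by $\Pi k_\theta$. Letting $M\to\infty$ replaces it by $k_\theta$. These vectors are total in $P_\pm L$, which proves \eqref{key}.

Adding the two cases of \eqref{key}, we obtain
\begin{equation}\label{R}
R:=\tfrac12(E+FEF)=P_+EP_++P_-EP_-=(1+e^{-\pi FA})^{-1}.
\end{equation}

\subsection*{Step 3. $R$ is the restriction of $(1+\Delta)^{-1}$ to $\cH$}

In terms of $\imath=iF$,
\[
2R=E-\imath E\imath,\qquad 2(1-R)=E'-\imath E'\imath .
\]
By \eqref{R}, both operators have dense range. So $EL$ and $E'L$ each have dense complex span in $\cH$.

Let $\Gamma$ be the operator equal to $(-1)^j$ on $j$-particle vectors. For $g\in E'L$, the anticommutation relations show that $\psi(g)\Gamma$ is skew-adjoint and belongs to the commutant $\cM'$. If $v$ is a $j$-particle vector, then $\psi(f)v$ is $f\wedge v$ plus a vector with fewer particles. By induction on $j$, the closures of $\cM\Omega$ and of $\cM'\Omega$ therefore contain all $j$-particle vectors. So $\Omega$ is cyclic and separating.

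By definition, $SQ\Omega=Q^*\Omega$ for $Q\in\cM$, and consequently $S^*Q'\Omega=Q'^*\Omega$ for $Q'\in\cM'$. Taking $Q=\psi(h)$ and $Q'=\psi(g)\Gamma$ gives
\[
Sh=h\quad(h\in EL),\qquad S^*g=-g\quad(g\in E'L).
\]
Both $S$ and $S^*$ are antilinear, and $\imath^2=-1$. So, for every $f\in\cH$,
\begin{align*}
2SRf&=Ef+\imath E\imath f=-E'f-\imath E'\imath f,\\
2S^*SRf&=E'f-\imath E'\imath f=2(1-R)f .
\end{align*}
Thus $Rf\in\Dom\Delta$ and $(1+\Delta)Rf=f$. The bounded self-adjoint operator $(1+\Delta)^{-1}$ therefore leaves $\cH$ invariant and equals $R$ there. Hence $\cH$ reduces $\Delta$, and \eqref{R} gives $\Delta|_\cH=e^{-\pi FA}$. \qed

\begin{remark}
This also determines $\Delta$ on the whole Fock space. On $\cH$, the modular group $\Delta^{it}$ acts as $U_t=e^{-\imath\pi tFA}=e^{-i\pi tA}$, which preserves $EL$. For $h\in EL$, Tomita's theorem gives $\Delta^{it}\psi(h)\Delta^{-it}\in\cM$. This operator agrees with $\psi(U_th)\in\cM$ on the separating vector $\Omega$, so the two are equal. Since $\Omega$ is cyclic, $\Delta^{it}$ is the second quantization of $U_t$.
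\end{remark}

\section{The conventions of La Piana and Morsella}\label{conv}

This section only translates notation. Take $d=3$, with $\alpha_j=\sigma_j$ for the Weyl field and $\alpha_j=\gamma^0\gamma^j=\operatorname{diag}(\sigma_j,-\sigma_j)$ for the Dirac field. When a wave is identified with its Cauchy data, the wave spaces of \cite{LPM} are by definition our $(\cH,\imath)$.

\paragraph{Fields.}
For a spacetime test function $G$, the Hermitian field $\phi(G)+\phi(G)^*$ of \cite{LPM} is $\psi(f_G)$, where
\[
f_G=\int e^{itD}\,\overline{G(t,\cdot)}\,dt .
\]
To see this in the momentum coordinates used there for the Weyl field, let $\nu(p)$ be their unit spinor with $(\sigma\cdot p)\nu(p)=|p|\nu(p)$, and put
\[
Vf(p)=(2\pi)^{-3/2}\big(-\nu(p)^\dagger\hat f(p),\ \hat f(-p)^\dagger\nu(p)\big).
\]
Then $V\imath=iV$. Since $\nu(p),\nu(-p)$ is an orthonormal basis of $\C^2$, $V$ is unitary from $\cH$ onto $L^2(\R^3)\oplus L^2(\R^3)$. With $\widehat G(p_0,p)=\int e^{i(p_0t-p\cdot x)}G\,dt\,dx$, substitution gives
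\[
Vf_G(p)=(2\pi)^{-3/2}\big(-\nu(p)^\dagger\widehat{\overline G}(|p|,p),\ \widehat G(|p|,p)^{\mathsf T}\nu(p)\big).
\]
This is the one-particle vector that defines $\phi(G)+\phi(G)^*$ in \cite{LPM}. The Dirac field is built on the direct sum of this one-particle space and its mirror image.

\paragraph{The local algebra.}
In \cite{LPM} the algebra is generated by the $\psi(f_G)$ with $G$ supported in $|t|+r<1$. For such $G$ we have $f_G\in EL$, because $e^{itD}$ propagates with speed at most $1$. Conversely, let $h\in C_c^\infty(B,\C^n)$ and $G(t,x)=\delta_\varepsilon(t)\overline{h(x)}$, where $\delta_\varepsilon$ is a mollifier. For small $\varepsilon$, $G$ is supported in the double cone, and $f_G\to h$ as $\varepsilon\to0$. Since $\|\psi(f)\|=\|f\|$, the algebra is our $\cM$. So the theorem gives \eqref{main} for the Weyl and Dirac fields.

\paragraph{The Majorana field.}
This is the Weyl field, with the same local algebra, written in four components through the isometry $f\mapsto2^{-1/2}(f,\sigma_2\bar f)$. Since $\sigma_2\bar\sigma_j=-\sigma_j\sigma_2$, this real-linear map intertwines $\sigma_j$ with $\gamma^0\gamma^j$. It therefore intertwines the two versions of $\imath=(\alpha\cdot\nabla)(-\nabla^2)^{-1/2}$ and the two versions of $K$. So \eqref{main} holds for the Majorana field as well.

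\end{document}
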